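\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\def\R{\mathbb R}
\def\p{\partial}
\def\<{\langle}
\def\>{\rangle}
\def\tg{\tilde g}
\def\tG{\tilde\Gamma}
\def\N{\mathcal N}
\def\D{\mathcal D}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title[Rigidity for time-dependent Lorentzian metrics]{Boundary and lens rigidity for time-dependent Lorentzian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of a Lorentzian metric in dimension at least four from the timelike geodesics that begin and end on a timelike boundary. Near a strictly null convex part of the boundary, we prove that the lens data, or the time separation between nearby boundary points, determine the metric up to an isometry. The metrics are smooth and fully anisotropic. They need not be stationary, analytic or close to each other. Besides bounds that are uniform in time, we assume that their difference in boundary normal coordinates can be approximated at a Gaussian rate by functions of bounded time frequency. This is automatic within a dense class of metrics. The result extends to every normal collar with strictly null convex leaves.
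\end{abstract}
\maketitle

\section{Introduction and main results}

Let $(M,g)$ be a Lorentzian manifold of dimension $1+n$ and signature $(-,+,\dots,+)$, whose boundary is a timelike cylinder $\p M=\R_t\times\Sigma$ with $\Sigma$ closed. In boundary normal coordinates,
\begin{equation}\label{normal}
g=d\rho^2+g_\rho,\qquad 0\le\rho\le\rho_0,
\end{equation}
where $g_\rho$ is a family of Lorentzian metrics on $\R\times\Sigma$. We measure tensors with a fixed product Riemannian metric on $\R\times\Sigma$. We call $g$ \emph{admissible} if these coordinates are valid on the collar $[0,\rho_0]\times\R\times\Sigma$, if $g_\rho$ is bounded there with all its derivatives, and if for some $c>0$
\[
g_\rho(\p_t,\p_t)\le-c,\qquad g_\rho(\theta,\theta)\ge c|\theta|^2\quad\text{for }\theta\in T\Sigma .
\]
The vector $\p_t$ defines the future. A leaf of the collar is \emph{strictly null convex} at $p\in\Sigma$ if, on that leaf and with $c>0$ independent of $t$,
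\[
-\p_\rho g_\rho(\omega,\omega)\ge c|\omega|^2\qquad\text{for all null }\omega\in T_{(t,p)}(\R\times\Sigma).
\]
Geometrically, light rays tangent to the leaf bend towards $\p M$.

Let $v$ be a future timelike vector at $\p M$ that points into $M$. We write $\ell(v)$ for the value of the affine parameter at which the geodesic of $v$ returns to $\p M$, if it does, and $L(v)$ for its position and velocity at that moment. The pair $(L,\ell)$ is the \emph{lens data}. The \emph{time separation} $\tau(z,z')$ of two boundary points is the supremum of the proper times of the future causal curves in the collar from $z$ to $z'$, and is zero if there are none. If $t$ extends to a time function on $M$, this is the usual Lorentzian distance as soon as $t'-t$ is small. The \emph{lens rigidity} and \emph{boundary rigidity} problems ask whether $(L,\ell)$, respectively $\tau$, determine $g$ up to an isometry that fixes $\p M$.

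The Riemannian problem goes back to Michel \cite{Mi81}. In dimension at least three, Uhlmann and Vasy \cite{UV16} inverted the X-ray transform near a strictly convex boundary point. Stefanov, Uhlmann and Vasy then proved local rigidity, first in a conformal class \cite{SUV16} and later for general metrics \cite{SUV21}. Zhou \cite{Zh18} treated a conformal factor together with a magnetic field.

Much less is known in Lorentzian signature. Model surfaces were studied in \cite{ADH96}. Lassas, Oksanen and Yang \cite{LOY16} recovered the boundary jet of the metric from the time separation, and with it real-analytic spacetimes. Stefanov \cite{St24b} obtained the jet and local analytic rigidity from light rays. Stationary metrics have been treated near the Minkowski metric \cite{UYZ21}, and under simplicity assumptions by reduction to magnetic systems \cite{St24a,MT24}. See also \cite{ES26} for general Hamiltonian systems.

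The obstacle to going further is that no causal curve is conormal to a timelike covector. The linearized problem therefore misses an open cone of singularities and is unstable; see \cite{LOSU20,BMO26} for light rays. For the much richer Dirichlet-to-Neumann map of the wave equation, Eskin \cite{Es07} handled metrics that are analytic in time, using Tataru's unique continuation theorem \cite{Ta95}. That method needs solutions of the wave equation, which the lens data do not provide.

We prove rigidity under a condition on the time variable alone. Let $q$ be a bounded tensor on $\R\times K$, where $K\subset[0,\rho_0]\times\Sigma$. Let $E_R(q)$ be its distance, in the supremum norm, from the bounded continuous tensors whose Fourier transform in $t$ is supported in $[-R,R]$. We say that $q$ satisfies (G) over $K$ if
\begin{equation}\tag{G}
E_R(q)\le e^{-\delta R^2}\quad\text{for some $\delta>0$ and some sequence } R\to\infty .
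\end{equation}
For example, (G) holds if
\begin{equation}\label{gevrey}
\sup|\p_t^kq|\le C^{k+1}k^{k/2},\qquad k=1,2,\dots
\end{equation}

From now on $(M,g)$ and $(\tilde M,\tg)$ are admissible and have the same boundary. We identify their collars by the normal coordinates and put
\[
q=g_\rho-\tg_\rho .
\]
Thus $q=0$ on a set means that this identification, which fixes the boundary, is an isometry there. We say that the lens data \emph{agree near the null directions over $p$} if there are a neighborhood $U\subset\Sigma$ of $p$ and $\delta_0>0$ with the following property. The data agree for every inward timelike $v$ over $\R\times U$ that has $dt(v)=1$ and lies within distance $\delta_0$ of a null vector tangent to $\p M$.

\begin{Theorem}\label{local}
Let $n\ge3$ and $g_0=\tg_0$. Suppose that $\p M$ is strictly null convex at $p$ for $g$, and that $q$ satisfies {\rm(G)} over a neighborhood of $(0,p)$. If the lens data agree near the null directions over $p$, then $g=\tg$ on $\R\times O$ for some neighborhood $O$ of $(0,p)$ in $[0,\rho_0]\times\Sigma$.
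\end{Theorem}

To our knowledge, this is the first rigidity theorem from causal geodesics that applies to general anisotropic metrics which are neither stationary nor analytic. The metrics that satisfy \eqref{gevrey} are dense among the admissible ones, and the hypothesis (G) is automatic for any two of them. They include the stationary metrics and the metrics that are trigonometric polynomials in $t$. Condition (G) also allows time dependence that lies in no Gevrey class. These facts are proved in Section \ref{time}. For product metrics $-dt^2+g'$, Theorem \ref{local} reduces to the local theorem of \cite{SUV21}.

The local result has two consequences.

\begin{Theorem}\label{boundary}
Let $n\ge3$. Suppose that $\p M$ is strictly null convex at $p$ for both metrics, and that $q$ satisfies {\rm(G)} over a neighborhood of $(0,p)$. Assume that, for some neighborhood $U$ of $p$ and some $\delta_0>0$, we have $\tau(z,z')=\tilde\tau(z,z')$ whenever $z,z'\in\R\times U$ and $0<t'-t<\delta_0$. Then the conclusion of Theorem \ref{local} holds.
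\end{Theorem}

\begin{Theorem}\label{global}
Let $n\ge3$ and $g_0=\tg_0$. Suppose that for each $r<\rho_0$ the leaf $\{\rho=r\}$ is everywhere strictly null convex for $g$, and $q$ satisfies {\rm(G)} over $[0,r]\times\Sigma$. If $L=\tilde L$ and $\ell=\tilde\ell$, then $g=\tg$ on the whole collar.
\end{Theorem}

Theorem \ref{global} makes no assumption on conjugate points or on what lies beyond the collar. An example of such a collar is the part of the Schwarzschild spacetime between the photon sphere and any larger sphere.

\begin{Remark}
We do not settle the problem for arbitrary smooth time dependence, nor for metrics that are only analytic in time. Condition (G) is imposed in normal coordinates, and a general change of coordinates does not preserve it. We also use data at all times, and we use timelike geodesics close to the light cone rather than light rays alone.
\end{Remark}

The starting point of the proof comes from \cite{Zh18}. There the pseudo-linearization of Stefanov and Uhlmann \cite{SU98} is carried out on the tangent bundle, where two flows differ only in their accelerations. The difference of the accelerations becomes the unknown of a matrix weighted ray transform, and an algebraic constraint on it is used to remove the kernel. Our unknown is the full difference $F$ of the two connections, and our constraint is $F(\p_\rho,\p_\rho)=0$.

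The exponential weight that we use is due to \cite{UV16}, and its semiclassical scaling to Vasy \cite{Va20}. The passage between the normal gauge and an elliptic gauge follows the strategy of \cite{SUV21}. Compensating for invisible directions by extra regularity in those directions is an old idea in integral geometry; see \cite{Bu99}.

We add two ingredients. First, we subtract two geodesics with a quadratic correction. The resulting weight annihilates the gauge up to a term without derivatives, which is exactly what the normal gauge can control. Second, the weight $e^{x/h^2}$ confines the relevant rays to time intervals of length $h$. Time frequencies below a small multiple of $1/h$ are then visible, and (G) makes the others as small as $e^{-c/h^2}$.

Section 2 derives the linear identity, and Section 3 shows that it forces $q$ to vanish. The three theorems are proved in Section 4. Section 5 discusses condition (G).

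\section{Reduction to a linear problem}

In this section and the next we assume the hypotheses of Theorem \ref{local}. Choose coordinates $y\in\R^{n-1}$ on $\Sigma$ centered at $p$. Extend both metrics a little into $\rho<0$, keeping the form \eqref{normal} and the bounds. All constants below are independent of $t$.

We regard the Christoffel symbols as symmetric vector valued bilinear forms, and set $F=\Gamma-\tG$. This is a tensor. In normal coordinates,
\begin{equation}\label{Fq}
F(\p_\rho,\p_\rho)=0,\qquad F^\rho(v,v)=-\tfrac12(\p_\rho q)(v,v),\qquad F=Kq,
\end{equation}
where $(Kq)^k_{ij}=\frac12g^{kl}(\tilde\nabla_iq_{jl}+\tilde\nabla_jq_{il}-\tilde\nabla_lq_{ij})$. We treat $K$ as a linear first order operator whose coefficients are bounded with all their derivatives.

The next lemma is our form of the identity of \cite{SU98,Zh18}. It holds in any chart in which the Christoffel symbols are bounded with all their derivatives. Along a $g$-geodesic $\gamma$, for a vector function $u$ and a matrix function $A$, put
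\[
\D u=\ddot u+2\tG_\gamma(\dot\gamma,\dot u),\qquad
\D^tA=\ddot A-2\frac{d}{ds}\big(A\,\tG_\gamma(\dot\gamma,\cdot)\big).
\]

\begin{Lemma}\label{pseudo}
Let $\gamma$ be a $g$-geodesic with bounded velocity on a sufficiently short interval $I$. There is a matrix function $b(s)$, smooth in $s$ and in the initial data of $\gamma$ and with bounded derivatives, that has the following property. Let $\tilde\gamma$ be the $\tg$-geodesic with the position and velocity of $\gamma$ at the left end of $I$. If their positions and velocities also agree at the right end, then
\begin{equation}\label{identity}
\int_I A(s)\,F(\dot\gamma,\dot\gamma)\,ds=0\qquad\text{whenever}\quad \D^tA+Ab=0 .
\end{equation}
\end{Lemma}

\begin{proof}
The two curves are close, so the equation
\[
\tilde\gamma=\gamma+u-\tfrac12\tG_\gamma(u,u)
\]
defines a small smooth function $u$. Write $O(u)$ for a smooth matrix function applied to $u$. Differentiating gives
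\[
\dot{\tilde\gamma}=\dot\gamma+\dot u+O(u),\qquad
\ddot{\tilde\gamma}=-\Gamma_\gamma(\dot\gamma,\dot\gamma)+\ddot u-\tG_\gamma(\dot u,\dot u)+O(u).
\]
Taylor's formula gives
\[
\tG_{\tilde\gamma}(\dot{\tilde\gamma},\dot{\tilde\gamma})
=\tG_\gamma(\dot\gamma,\dot\gamma)+2\tG_\gamma(\dot\gamma,\dot u)+\tG_\gamma(\dot u,\dot u)+O(u).
\]
When we add these in the geodesic equation of $\tilde\gamma$, the terms quadratic in $\dot u$ cancel. What remains is
\[
\D u+bu=F(\dot\gamma,\dot\gamma),
\]
and this defines $b$. Under the hypothesis, $u$ and $\dot u$ vanish at both ends of $I$. Multiplying by $A$ and integrating by parts proves \eqref{identity}.
\end{proof}

The following boundary determination is known in essence \cite{LOY16}. We include the short proof.

\begin{Lemma}\label{jet}
The tensor $q$ vanishes to infinite order at $\rho=0$, for all $t$ and all $y$ in a neighborhood of $0$.
\end{Lemma}

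\begin{proof}
We know that $q=0$ at $\rho=0$. Suppose that $q=\rho^kq_k$ with $k\ge1$ and $q_k$ smooth. Let $z\in\p M$ lie over a point near $p$. Let $\omega\in T_z\p M$ be timelike, with $dt(\omega)=1$, and close to the null cone. Then $a=-\frac12\p_\rho g_\rho(\omega,\omega)>0$.

For small $\varepsilon>0$, the geodesic of $\omega+\varepsilon\p_\rho$ leaves $M$ at $\ell=2\varepsilon/a+O(\varepsilon^2)$. Along it,
\[
\rho=\tfrac a2s(\ell-s)(1+O(\ell)),\qquad \dot\rho=O(\ell).
\]
Derivatives in $\rho$ occur only in the Christoffel symbols $\Gamma^\rho_{ij}$ and $\Gamma^i_{\rho j}$ with $i,j$ tangential, and the latter are multiplied by $\dot\rho$. Hence
\[
F(\dot\gamma,\dot\gamma)=-\tfrac k2\rho^{k-1}q_k|_z(\omega,\omega)\,\p_\rho+O(\ell^{2k-1}).
\]
Apply \eqref{identity} on $[0,\ell]$ with $A(0)=\mathrm{Id}$ and $\dot A(0)=0$. The integral of $\rho^{k-1}$ is comparable to $\ell^{2k-1}$, and all other contributions are $O(\ell^{2k})$. Letting $\varepsilon\to0$ gives $q_k|_z(\omega,\omega)=0$. This holds for an open cone of $\omega$, so $q_k|_z=0$. Induction on $k$ finishes the proof.
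\end{proof}

We may therefore choose the extensions so that $q=0$ and $F=0$ in $\rho\le0$. Now pass to the coordinates $z=(t,x,y)$, where
\[
x=-\rho-\epsilon_0|y|^2
\]
and $\epsilon_0>0$ is small. The vector $\p_t$ is unchanged, and $\p_x=-\p_\rho$. Consequently
\begin{equation}\label{gauge}
\Gamma(\p_x,\p_x)=0,\qquad F(\p_x,\p_x)=0 .
\end{equation}
On $\supp q$ we have $x\le0$, and $x$ is bounded away from $0$ outside any neighborhood of $(x,y)=0$.

Write $\omega=\p_t+\theta\cdot\p_y$ with $\theta\in\R^{n-1}$. Take a nonzero function $0\le\phi\in C_c^\infty((\delta_1,3\delta_1))$, with $\delta_1$ small, and set
\[
\chi_0(t,\theta)=\phi\big(-g_0|_{(t,p)}(\omega,\omega)\big),\qquad
\alpha=\alpha_z(\theta)=-\tfrac12\Gamma^x_z(\omega,\omega).
\]
The function $\chi_0$ selects a shell of timelike directions just inside the light cone. By admissibility,
\begin{equation}\label{shell}
\text{every line through $0$ in $\R^{n-1}$ meets }\{\theta:\chi_0(t,\theta)>0\}.
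\end{equation}

Consider the $g$-geodesics $\gamma:[-s_0,s_0]\to\R^{1+n}$ with
\begin{equation}\label{family}
\gamma(0)\in\R\times V,\qquad \dot\gamma(0)=\omega+v^x\p_x,\qquad (t,\theta)\in\supp\chi_0,\quad |v^x|\le v_0,
\end{equation}
where $V$ is a ball about $(x,y)=0$. First choose $\epsilon_0$, $\delta_1$ and $s_0$ small, and then choose $V$ and $v_0$ small. By null convexity these geodesics are timelike, and for some $\alpha_0>0$ they satisfy
\begin{equation}\label{convex}
\ddot x\ge2\alpha_0,\qquad\ddot\rho\le-\alpha_0,\qquad \rho<0\ \text{ for } s_0/2\le|s|\le s_0 .
\end{equation}
In particular $\alpha\ge\alpha_0$ for these $\theta$. We also arrange that the lens data agree wherever these geodesics enter $M$. Let $A$ be the solution of $\D^tA+Ab=0$ on $[-s_0,s_0]$ with
\[
A(0)=0,\qquad\dot A(0)=\mathrm{Id}.
\]
Fix $\beta\in C_c^\infty((-s_0,s_0))$ equal to $1$ on $[-s_0/2,s_0/2]$.

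\begin{Proposition}\label{linear}
For every geodesic in the family \eqref{family},
\begin{equation}\label{moment}
\int\beta(s)A(s)\,F(\dot\gamma,\dot\gamma)\,ds=0 .
\end{equation}
\end{Proposition}

\begin{proof}
If $\gamma$ misses $\{\rho>0\}$, the integrand is zero. Otherwise, by \eqref{convex}, it meets $\{\rho\ge0\}$ in one interval and crosses $\p M$ transversally. The geodesic $\tilde\gamma$ of Lemma \ref{pseudo} equals $\gamma$ until they enter. They leave with the same data at the same parameter value, and so they are equal afterwards. Thus \eqref{identity} applies. Finally, $\beta=1$ wherever $F\neq0$ along $\gamma$.
\end{proof}

It remains to show that \eqref{Fq}, \eqref{moment} and (G) force $q$ to vanish near $\R\times\{0\}$.

\section{Injectivity of the weighted moment transform}

\subsection{A semiclassical $\Psi$DO and its kernel}

Let $h>0$ be small, and put
\[
X=x/h,\qquad Z=(t,X,y)\in\R^{1+n}.
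\]
The dual variable is $\zeta=(\sigma,\zeta')$, with $\zeta'=(\xi,\eta)$. A velocity $(1,\lambda,\theta)$ in the coordinates $Z$ is the vector $\omega+h\lambda\p_x$. We regard $F$ and similar objects as quadratic forms in the $Z$-velocity, while their values keep their components in the frame $\p_t,\p_x,\p_y$. Such a form is the same thing as a vector valued polynomial of degree at most two in $(\lambda,\theta)$. We cut off $q$, $F$, $\Gamma$, $\tG$ and the coefficients of $K$ in $(x,y)$, away from the region swept out by the family \eqref{family}.

Let $S^k$ be the class of matrix symbols with
\[
|\p_Z^i\p_\zeta^ja|\le C_{ij}\<\zeta\>^{k-|j|},
\]
uniformly in $Z$ and $h$. Let $\Psi^k$ be the class of operators $\Op(a)=a(Z,hD)$ with $a\in S^k$. A function of $(t,hX,y)$ with bounded derivatives belongs to $S^0$. Since $q$ need not decay in time, we use the norms
\[
\|U\|_k=\|\<t\>^{-1}\<hD\>^kU\|_{L^2(dZ)} .
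\]
We need the following standard facts; see \cite[Chapters 4 and 9]{Zw12} and \cite[Chapter 18]{Ho85}.
\begin{itemize}
\item An operator in $\Psi^k$ is uniformly bounded from $\|\cdot\|_{j+k}$ to $\|\cdot\|_j$.
\item A product in which two factors have symbols with disjoint supports lies in $h^\infty\Psi^{-\infty}$.
\item Let $T\in\Psi^k$ and $Q\in\Psi^0$. If the symbol of $T$ satisfies $|aG|\ge c\<\zeta\>^k|G|$ on the support of the symbol of $Q$, then $Q=ET$ modulo $h^\infty\Psi^{-\infty}$ for some $E\in\Psi^{-k}$.
\end{itemize}

Fix functions $\chi_1,\dots,\chi_4\in C_c^\infty(V)$ of $(x,y)$ such that $\chi_1=1$ near $0$ and $\chi_{j+1}=1$ near $\supp\chi_j$. Fix also $0\le\psi\in C_c^\infty((-2,2))$ equal to $1$ near $[-1,1]$. For a monomial $P(\lambda,\theta)$, write $\chi_P=P\,\psi(\lambda)\chi_0(t,\theta)$. Define
\begin{equation}\label{N}
\N_PG(Z)=\frac{\chi_4}{h^2}\iiint\chi_P\,\beta A\;e^{(X-X(s))/h}\,G_{Z(s)}\big(\dot Z(s)\big)\,ds\,d\lambda\,d\theta ,
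\end{equation}
where $Z(s)$ is the geodesic through $Z$ with velocity $(1,\lambda,\theta)$. For small $h$ it belongs to the family \eqref{family}. Proposition \ref{linear} says that
\begin{equation}\label{NF}
\N_P(e^{X/h}F)=0 .
\end{equation}
We shall use the abbreviations
\[
\nu=i\xi-1,\qquad m=\sigma+\theta\cdot\eta,\qquad \varphi(s)=\nu(\lambda s+\alpha s^2)+ims .
\]

\begin{Lemma}\label{kernel}
We have $\N_P\in\Psi^{-2}$. Its symbol equals $\chi_4\mathfrak n_P$ modulo $hS^{-2}$, where
\begin{equation}\label{symbol}
\mathfrak n_PG=\iint\chi_P\Big(\int s\,e^{\varphi(s)}\,G(1,\lambda+2\alpha s,\theta)\,ds\Big)d\lambda\,d\theta .
\end{equation}
The operator remains in $\Psi^{-2}$ if $\beta A$ is replaced by any smooth weight that has bounded derivatives, is supported in $|s|<s_0$ and vanishes at $s=0$. The same is true if, in addition, $G_{Z(s)}(\dot Z(s))$ is replaced by the value $w(Z(s))$ of a vector function.
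\end{Lemma}

\begin{proof}
Write the displacement along the geodesic as
\[
Z(s)-Z=hr\,(1,\mu,\vartheta).
\]
Thus $hr$ is the elapsed time, and $(h\mu,\vartheta)$ is the mean velocity in $(x,y)$. In the unscaled variables, the map
\[
(s,h\lambda,\theta)\longmapsto(hr,h\mu,\vartheta)
\]
is smooth and does not depend on $h$. It is the identity at $s=0$ and has Jacobian $1$ there. For small $s_0$ it is therefore a diffeomorphism onto its image, with uniform bounds. Since $(X(s)-X)/h=r\mu$, and since the weight vanishes at $s=0$, we obtain
\[
\N_PG(Z)=\iiint r\,k(Z,r,\mu,\vartheta;h)\,G_{Z+hr(1,\mu,\vartheta)}\,dr\,d\mu\,d\vartheta .
\]
Here $k$ is $e^{-r\mu}$ times a smooth matrix function whose derivatives grow at most polynomially in $(r,\mu)$, uniformly in $Z$ and $h$.

On the support of $k$, the variables $\lambda$ and $\vartheta$ are bounded and $|\mu-\lambda|\le C|r|$. By \eqref{convex},
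\[
r\mu=\frac{x(s)-x}{h^2}\ge\lambda\frac sh+\alpha_0\frac{s^2}{h^2}\ge cr^2-C .
\]
Hence $k$ and its $Z$-derivatives are bounded in the Schwartz class of the variables $(r,\mu,\vartheta)$. By Taylor's formula,
\[
\lambda=\mu-\alpha r,\qquad \theta=\vartheta,\qquad \dot Z(s)=(1,\mu+\alpha r,\vartheta),
\]
up to errors that are $O(h)$ with polynomial growth, together with their derivatives. So $k=\chi_4k_0+O(h)$ in the same class, where
\[
k_0G=e^{-r\mu}\chi_P(t,\mu-\alpha r,\vartheta)\,G(1,\mu+\alpha r,\vartheta),\qquad\alpha=\alpha_z(\vartheta).
\]

It remains to estimate the symbol. Write $e=(\mu,\vartheta)$. For a Schwartz function $k(r,e)$, let $\check k$ be its inverse Fourier transform in $e$, without normalizing constant. Put $\varsigma=\sigma/\<\zeta'\>$. Then
\begin{equation}\label{osc}
\iint e^{ir(\sigma+e\cdot\zeta')}r^jk\,dr\,de
=\<\zeta'\>^{-1-j}\int e^{i\varrho\varsigma}\varrho^j\,\check k\Big(\varrho\,\frac{(1,\zeta')}{\<\zeta'\>}\Big)\,d\varrho .
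\end{equation}
The vector $(1,\zeta')/\<\zeta'\>$ has length one, so the amplitude on the right is uniformly Schwartz in $\varrho$. Thus \eqref{osc} is
\[
O\big(\<\zeta'\>^{-1-j}\<\varsigma\>^{-1-j}\big)=O\big(\<\zeta\>^{-1-j}\big).
\]
Our symbol is the case $j=1$, and each $\zeta$-derivative raises $j$ by one. This proves that it lies in $S^{-2}$. Substituting $\mu=\lambda+\alpha r$ in the symbol of $k_0$ gives \eqref{symbol}. The argument for the other weights is identical.
\end{proof}

Next we describe the gauge. If $w$ is a vector function on spacetime and $\gamma$ is a $g$-geodesic with velocity $v$, then $\D(w\circ\gamma)$ equals
\[
(\D w)(v,v)=\p^2w(v,v)-\Gamma^k(v,v)\p_kw+2\tG(v,\p_vw).
\]
This is a quadratic form in $v$, so it is an object of the same kind as $F$. Set
\[
\D_h=h^2e^{X/h}\,\D\,e^{-X/h}.
\]
Conjugation replaces $h\p_X$ by $h\p_X-1$, and $h^2\p_x=h\p_X$. Therefore $\D_h\in\Psi^2$, and modulo $hS^1$ its symbol is
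\begin{equation}\label{d}
\mathfrak d\,w=\big((\nu\lambda+im)^2+2\alpha\nu\big)\,w .
\end{equation}
We write $G_{XX}$ for the coefficient of $\lambda^2$ in a form $G$.

\begin{Lemma}\label{potential}
For small $h$ the following statements hold.
\begin{enumerate}
\item[(i)] There is $B\in\Psi^{-2}$, with symbol $(\mathfrak d^*\mathfrak d)^{-1}\mathfrak d^*$ modulo $hS^{-3}$, such that $B\D_h-\mathrm{Id}\in h^\infty\Psi^{-\infty}$.
\item[(ii)] $\N_P\D_h\in h^2\Psi^{-2}$.
\item[(iii)] $\|w\|_0\le2\|(\D_hw)_{XX}\|_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The coefficient of $\lambda^2$ in \eqref{d} is $\nu^2$, and $|\nu|\ge1$. For large $\zeta$ the leading term of \eqref{d} is $-(\xi\lambda+m)^2$. Hence $|\mathfrak dw|\ge c\<\zeta\>^2|w|$, and the usual parametrix construction gives (i).

For (ii), integrate by parts in $s$ in \eqref{N}. This yields $h^2$ times an operator of the same form acting on $w$, with the weight $\D^t(\beta A)$. Near $s=0$ this weight equals $-Ab$, which vanishes at $s=0$. So Lemma \ref{kernel} applies.

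By \eqref{gauge},
\[
(\D_hw)_{XX}=(h\p_X-1)^2w+2h^2\,\tG\big(\p_x,(h\p_X-1)w\big).
\]
The Fourier transform in $X$ shows that
\begin{equation}\label{ode}
\|U\|_k\le\|(h\p_X-1)U\|_k\qquad\text{for every }k .
\end{equation}
Applying \eqref{ode} twice proves (iii).
\end{proof}

The order $-2$ in (ii) is essential, because (iii) controls $w$ but none of its tangential derivatives. This is where we use that no weight other than $\tG$ multiplies $\dot u$ in the proof of Lemma \ref{pseudo}.

\subsection{Ellipticity modulo potentials}

\begin{Lemma}\label{elliptic}
There are $\kappa>0$ and finitely many monomials $P$ such that, for $(x,y)\in V$, all $t$, and $|\sigma|\le\kappa\<\zeta'\>$,
\[
\<\zeta\>^2\sum_P|\mathfrak n_PG|+\<\zeta\>^{-2}|\mathfrak d^*G|\ge c|G| .
\]
\end{Lemma}

\begin{proof}
The symbols depend on $Z$ only through the quadratic forms $g_0|_{(t,p)}$ and $\alpha_z$. These range in a compact set, on which \eqref{shell} and the bound $\alpha\ge\alpha_0$ remain valid.

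By \eqref{osc} and \eqref{d}, the normalized symbols $\<\zeta'\>^2\mathfrak n_P$ and $\<\zeta'\>^{-2}\mathfrak d$ are continuous functions of these forms, of $\varsigma$, and of the point $(1,\zeta')/\<\zeta'\>$ in the closed hemisphere. Its equator represents $\zeta'=\infty$. By compactness, it suffices to prove the following at each point with $\varsigma=0$: if $G$ is annihilated by every normalized $\mathfrak n_P$, then $G$ lies in the range of the normalized $\mathfrak d$. Indeed, finitely many $P$ then give the inequality in a neighborhood of that point.

Polynomials are dense among smooth functions on compact sets. So in each case the hypothesis implies that the relevant distribution in $(\lambda,\theta)$ vanishes on the open set
\[
\Omega=\{\psi(\lambda)\chi_0(t,\theta)>0\}.
\]

\emph{Finite points.} Here the inner integral in \eqref{symbol} vanishes on $\Omega$. Note that
\[
e^{\varphi}\,(\mathfrak dw)(1,\lambda+2\alpha s,\theta)=(e^\varphi)''w,\qquad \int s\,(e^\varphi)''\,ds=0 .
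\]
After subtracting $\mathfrak dw$ with $w=\nu^{-2}G_{XX}$, we may therefore assume that $G$ is affine in $\lambda$. Since $\varphi'=\nu(\lambda+2\alpha s)+im$, we can write
\[
G(1,\lambda+2\alpha s,\theta)=c_1(\theta)\varphi'(s)+c_0(\theta).
\]
The inner integral is then
\[
\Big(-c_1(\theta)-\frac{\nu\lambda+im}{2\alpha\nu}\,c_0(\theta)\Big)\int e^\varphi\,ds .
\]
The Gaussian integral is not zero. Varying $\lambda$ shows that $c_0=c_1=0$ for an open set of $\theta$. Thus $G=0$.

\emph{Points at infinity.} Let $(\xi,\eta)$ now denote the limiting unit direction of $\zeta'$. By \eqref{osc}, the normalized symbol is
\[
-2\pi i\iint\chi_P\;\delta'(\lambda\xi+\theta\cdot\eta)\,G(1,\lambda,\theta)\,d\lambda\,d\theta .
\]
So $G$ vanishes to second order on the intersection of $\Omega$ with the hyperplane $\lambda\xi+\theta\cdot\eta=0$. This intersection is not empty. Indeed $n-1\ge2$, so $\eta^\perp$ contains a line through the origin, and by \eqref{shell} we can take $\theta$ on this line and $\lambda=0$. A polynomial of degree at most two with this property has the form $(\lambda\xi+\theta\cdot\eta)^2w$. It thus lies in the range of the normalized $\mathfrak d$.
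\end{proof}

Let $\N$ be the column formed by these finitely many $\N_P$. Define operators in $\Psi^0$ by
\[
Q_0=\Op\big(\chi_2\,\psi(16\varsigma/\kappa)\big),\qquad Q=\Op\big(\chi_3\,\psi(4\varsigma/\kappa)\big).
\]
The symbol of $Q$ equals $1$ near the support of the symbol of $Q_0$. By Lemmas \ref{kernel}, \ref{potential}(i) and \ref{elliptic}, the pair $(\N,B)$ is elliptic of order $-2$ on the support of the symbol of $Q$, once $h$ is small. Therefore
\begin{equation}\label{ellest}
\|QG\|_0\le C\big(\|\N G\|_2+\|BG\|_2+h\|G\|_{-2}\big).
\end{equation}

\subsection{Injectivity}

\begin{Proposition}\label{injective}
The tensor $q$ vanishes on $\R\times O$ for a neighborhood $O$ of $(x,y)=0$.
\end{Proposition}

\begin{proof}
Let $R$ run through the sequence in (G), and take $h=\kappa/(32R)$. Put
\[
\hat q=e^{X/h}\chi_1q,\qquad\hat F=e^{X/h}\chi_1F .
\]
We write $U\equiv U'$ if $\|U-U'\|_k=O(e^{-c/h^2})$ for every $k$, with $c>0$ independent of $k$. The constant $c$ may decrease from line to line, which lets us absorb powers of $h$.

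\emph{Step 1: spatial cutoffs.} On the part of $\supp q$ where $\chi_1\neq1$, we have $e^{X/h}\le e^{-c/h^2}$. Hence \eqref{NF} and \eqref{Fq} give
\begin{equation}\label{step1}
\N\hat F\equiv0,\qquad\hat F\equiv h^{-2}\hat K\hat q,
\end{equation}
where $\hat K\in\Psi^1$ is a differential operator. The second formula in \eqref{Fq} gives
\[
(h\p_X-1)\hat q\equiv2h^2e^{X/h}\chi_1F^\rho .
\]
The components of the right side are bounded smooth combinations of those of $\hat F$, because passing to $Z$-velocities costs at most a factor $h^{-2}$. By \eqref{ode},
\begin{equation}\label{qF}
\|\hat q\|_{-2}\le C\|\hat F\|_{-2}+Ce^{-c/h^2}.
\end{equation}

\emph{Step 2: high time frequencies.} The operator $1-\psi(D_t/R)$ is bounded on $L^\infty$, uniformly in $R$. It annihilates tensors whose time spectrum lies in $[-R,R]$. By (G), the function $\chi_1(1-\psi(D_t/R))q$ is therefore $O(e^{-\delta R^2})$ in the supremum norm. Its derivatives are bounded uniformly in $R$, so by interpolation each of them is $O(e^{-\delta R^2/2})$. Since $x\le0$ on its support, we obtain
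\[
\hat q\equiv\psi(D_t/R)\hat q .
\]
The multiplier $\psi(D_t/R)$ has symbol supported in $|\sigma|\le\kappa/16$, and there $\psi(16\varsigma/\kappa)=1$. Thus
\begin{equation}\label{low}
\hat q\equiv Q_0\hat q .
\end{equation}

\emph{Step 3: the elliptic gauge.} Define
\[
w=B\hat F,\qquad G=\hat F-\D_hw,\qquad \mathcal E=h\|\hat F\|_{-2}+e^{-c/h^2}.
\]
By \eqref{step1} and \eqref{low},
\[
(1-Q)G\equiv h^{-2}(1-Q)(1-\D_hB)\hat KQ_0\,\hat q .
\]
The operator on the right lies in $h^\infty\Psi^{-\infty}$. Together with \eqref{qF}, this gives
\[
\|(1-Q)G\|_0\le C\mathcal E .
\]
Lemma \ref{potential}(i) gives $\|BG\|_2\le C\mathcal E$. Lemma \ref{potential}(ii) and \eqref{step1} give
\[
\|\N G\|_2\le Ch^2\|w\|_0+C\mathcal E .
\]
Also $\|G\|_{-2}\le C\|\hat F\|_{-2}$. Inserting these bounds in \eqref{ellest}, we find
\begin{equation}\label{G}
\|G\|_0\le Ch^2\|w\|_0+C\mathcal E .
\end{equation}

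\emph{Step 4: the normal gauge.} By \eqref{gauge} we have $\hat F_{XX}=0$, that is, $(\D_hw)_{XX}=-G_{XX}$. Lemma \ref{potential}(iii) yields $\|w\|_0\le C\|G\|_0$. For small $h$, \eqref{G} now implies that $\|G\|_0+\|w\|_0\le C\mathcal E$. It follows that
\[
\|\hat F\|_{-2}\le C\big(\|G\|_0+\|w\|_0\big)\le Ch\|\hat F\|_{-2}+Ce^{-c/h^2}.
\]
All these norms are finite, so we can absorb the first term on the right. Using \eqref{qF} once more, we conclude that
\[
\|\hat q\|_{-2}\le Ce^{-c/h^2}.
\]

Let $f$ be a test function supported where $\chi_1=1$ and $x>-c/2$. Pairing $\hat q$ with $e^{-X/h}f$ gives, for some fixed $j$,
\[
\Big|\int qf\,dz\Big|\le C_fh^{-j}e^{-c/(2h^2)} .
\]
The right side tends to zero along our sequence. Hence $q=0$ in the interior of $\{\chi_1=1,\ x>-c/2\}$, which has the required form.
\end{proof}

\section{Uniqueness for the non-linear problems}

\subsection{Lens rigidity}

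\begin{proof}[Proof of Theorem \ref{local}]
Lemma \ref{jet} provides extensions of the two metrics that agree outside $M$ near $\R\times\{p\}$. The equality of the lens data then gives Proposition \ref{linear}. Proposition \ref{injective} shows that $g_\rho=\tg_\rho$ on $\R\times O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
We strip layers, as in \cite{SUV16,Zh18}. Let $r_*$ be the supremum of those $r$ for which $q=0$ on $\{\rho\le r\}$. Theorem \ref{local} and the compactness of $\Sigma$ show that $r_*>0$. Suppose that $r_*<\rho_0$, and fix $r_1\in(r_*,\rho_0)$. We shall show that the regions $\{\rho\ge r_*\}$ have the same lens data near the null directions.

Parametrize a causal $g$-geodesic in the collar by $t$, and denote $d/dt$ by a prime. Its velocity $v$ is bounded. The quantity $\mathsf e=-g(v,v)\ge0$ and the depth $\rho$ satisfy
\[
|\mathsf e'|\le C\mathsf e,\qquad \rho''=\tfrac12\p_\rho g_\rho(v,v)+\Gamma^t(v,v)\rho' .
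\]
By compactness, null convexity is uniform on $\{\rho\le r_1\}$. Hence there is $\delta_2>0$ such that in this region
\[
\rho''\le-\delta_2\qquad\text{whenever}\quad |\rho'|\le\delta_2\ \text{ and }\ \mathsf e\le\delta_2 .
\]

Start a timelike geodesic $\gamma$ on $\{\rho=r_*\}$ with $\rho'>0$ small, and with $\mathsf e$ so small that $\mathsf e\le\delta_2$ for $2+\rho_0/\delta_2$ units of time in both directions. The function $\rho'$ decreases at rate at least $\delta_2$ until it reaches $-\delta_2$, and it cannot exceed $-\delta_2$ afterwards. The symmetric statement holds backwards in time. Thus $\gamma$ consists of one short arc in $\{\rho\ge r_*\}$ and two arcs in $\{\rho\le r_*\}$, and the latter reach $\p M$ transversally within the stated time.

Let $\tilde\gamma$ be the $\tg$-geodesic with the same entry vector at $\p M$. The two metrics agree on $\{\rho\le r_*\}$, so $\tilde\gamma=\gamma$ on the first outer arc. The two geodesics also have the same exit data at the same parameter value, so $\tilde\gamma=\gamma$ on the second outer arc. Since $q$ vanishes to infinite order at $\rho=r_*$, the function $\rho$ is strictly concave along the short middle arc of $\tilde\gamma$ as well. The end of that arc is therefore its first exit from $\{\rho\ge r_*\}$. This proves that the lens data of the inner regions agree near the null directions.

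The inner regions are admissible, with normal coordinate $\rho-r_*$, and (G) still holds. Applying Theorem \ref{local} at every point of $\Sigma$ shows that $q$ vanishes beyond $r_*$. This is a contradiction, so $r_*=\rho_0$.
\end{proof}

\subsection{Boundary rigidity}

\begin{proof}[Proof of Theorem \ref{boundary}]
Extend both metrics across the boundary as in Section 2. Causal curves have bounded coordinate speed. Therefore, when $t'-t$ is small, all causal curves from $z$ to $z'$ stay in a geodesically convex neighborhood of $z$, whose size is uniform. In the extension, the connecting geodesic maximizes proper time among these curves.

Let $z(s)$ be a curve in $\R\times U$ with future timelike velocity $\omega$ at $s=0$. We compare $\tau$ from below with the length of this curve, and from above with the length of the connecting geodesic. This gives
\[
\lim_{s\to0^+}\frac{\tau(z(0),z(s))}{s}=\big(-g_0(\omega,\omega)\big)^{1/2}.
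\]
The corresponding limit for $\tilde\tau$ is the same positive number. So $\omega$ is timelike for $\tg_0$ too, with the same length. It follows that $g_0=\tg_0$ over $U$. The proof of Theorem \ref{local} uses this equality only near $p$.

Now let $v$ be inward, timelike and close to a null tangent direction near $p$. Let $z,z'$ be the endpoints of its short $g$-geodesic. Consider any pair of boundary points close to $(z,z')$. For each metric, the geodesic that connects the pair has velocity close to a null tangent direction. By null convexity, $\rho$ is strictly concave along it, so it lies in $\{\rho\ge0\}$. Since $\tilde\tau=\tau>0$ at the pair, both geodesics are timelike. Their proper times are $\tau$ and $\tilde\tau$, and these functions are smooth near $(z,z')$.

By the first variation formula, the differentials of $\tau$ in $z$ and $z'$ determine the tangential parts of the unit velocities at the two ends. The normal parts are then determined by the unit length and by their signs. Hence the two geodesics from $z$ to $z'$ have the same initial velocity, final velocity and proper time. The lens data thus agree near the null directions over $p$, and Theorem \ref{local} applies.
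\end{proof}

\section{The condition on the time dependence}\label{time}

We finish by verifying the statements about (G) made in the introduction.

\begin{Proposition}
\begin{enumerate}
\item[(i)] If $q$ satisfies \eqref{gevrey}, then $E_R(q)\le e^{-\delta R^2}$ for some $\delta>0$ and all large $R$.
\item[(ii)] The admissible metrics for which $g_\rho$ satisfies \eqref{gevrey} are dense among all admissible metrics, with respect to uniform convergence of all derivatives on the collar.
\item[(iii)] There is a function of $t$, bounded with all its derivatives, that satisfies {\rm(G)} but has no uniform Gevrey bounds of any order.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) The function $(1-\psi(\sigma))/\sigma$ belongs to $H^1(\R)$, so it is the Fourier transform of an integrable function. Hence
\[
\sup\big|(1-\psi(D_t/R))^kq\big|\le(C/R)^k\sup|\p_t^kq|\le C_1\big(C_1\sqrt k/R\big)^k .
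\]
The function $(1-\psi(D_t/R))^kq$ differs from $q$ by a tensor with time spectrum in $[-2R,2R]$. Taking $k$ to be the integer part of $(R/eC_1)^2$ gives $E_{2R}(q)\le C_1e^{-k}$.

(ii) The metrics $\psi(D_t/R)g_\rho$ converge to $g_\rho$ uniformly with all derivatives. They are therefore admissible for large $R$, and they satisfy \eqref{gevrey} by Bernstein's inequality. They also retain strict null convexity on compact sets of leaves.

(iii) Let $R_1=2$ and $R_{j+1}=e^{R_j}$, and put
\[
f(t)=\sum_je^{-R_j^2}\cos(R_{j+1}t).
\]
The coefficient at the frequency $R=R_{j+1}$ is $e^{-(\log R)^2}$. It decays faster than every power of $R$, but more slowly than every $e^{-cR^{1/s}}$. So $f$ is smooth with bounded derivatives and has no uniform Gevrey bounds. On the other hand, $E_{R_j}(f)\le2e^{-R_j^2}$.
\end{proof}

Condition (G) enters only in Step 2 of the proof of Proposition \ref{injective}, where the frequencies above $R\sim1/h$ have to be as small as $e^{-c/h^2}$. Analyticity in a strip around the real time axis gives only $E_R(q)\le Ce^{-\delta R}$, which is not enough for that step. We do not know whether Theorem \ref{local} remains true under this weaker assumption.

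\end{document}
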